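# Tight bounds for the number of independent transversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph of maximum degree $\Delta$ whose vertex set is partitioned into $m$ blocks of size $\rho\Delta$. Haxell's theorem provides an independent transversal once $\rho\ge2$, and it is natural to ask how many there must be. For all $\rho\ge5$ we prove that there are at least
$$\left(\Delta\cdot\frac{(\rho-1)^{\rho-1}}{(\rho(\rho-2))^{\rho/2-1}}\right)^{m}.$$
The base of this exponential is optimal for every $\Delta$ and every integer $\rho\ge5$. The result is an analogue of Schrijver's theorem on perfect matchings. At $\rho=2$ the formula gives the rate conjectured by Buys, Kang, and Ozeki. We do not settle their conjecture, but we verify it for all the extremal instances recently classified by Wdowinski. Addressing another of their questions, we show that the single-vertex Markov chain on independent transversals mixes in polynomial time, for every graph, when $\rho\ge8$.

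## 1 Introduction

Many problems about colorings, matchings, and allocations can be phrased as the search for an independent transversal in a vertex-partitioned graph. The degree conditions that force one to exist are well understood [8, 9, 15], and attention has lately moved to the set of all solutions. Buys, Kang, and Ozeki [1] determined when this set must be connected under one-vertex changes, and Wdowinski [17] classified the extremal instances of their theorem. Its diameter was studied by Hajebi and Haxell [7] and by Cames van Batenburg, Haxell, Kang, and Wdowinski [2]. Two basic quantitative questions remain: how large must the set be, and can one sample from it?

In this paper, we find the exact exponential rate in the first question whenever the block size is an integer multiple of the maximum degree $\Delta$ and is at least $5\Delta$ (Theorem 1.4). We answer the second question affirmatively for blocks of size at least $8\Delta$ (Theorem 1.6). Both results hold for arbitrary graphs and partitions.

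Let $G$ be a graph and let $\mathcal U=\{U_1,\dots,U_m\}$ be a partition of $V(G)$ into *blocks*. An *independent transversal* (IT) of the instance $(G,\mathcal U)$ is an independent set with exactly one vertex in each block. We write $\mathrm{it}(G,\mathcal U)$ for the number of IT's. Throughout, $\Delta$ is a positive integer.

Haxell [8, 9] proved that $\mathrm{it}(G,\mathcal U)\ge1$ if $G$ has maximum degree $\Delta$ and all blocks have size at least $2\Delta$. Szabó and Tardos [15] showed that $2\Delta-1$ does not suffice. The following strengthening of Haxell's theorem has been proposed (see also [2]).

**Conjecture 1.1** (Buys, Kang, Ozeki [1]). *If $G$ has maximum degree $\Delta$ and $|U_i|=2\Delta$ for all $i$, then $\mathrm{it}(G,\mathcal U)\ge2\Delta^m$.*

The authors of [2] proved Conjecture 1.1 for $m\le3$, and obtained the bound $(2\Delta)^{(1-1/(2\Delta-1))m/2}$ in general. For blocks of size $t\ge4\Delta$, Wanless and Wood [16] proved that there are at least $(t/2)^m$ IT's. The first question of [2] asks how many IT's are guaranteed as the block size grows. We state it as follows.

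**Problem 1.2.** Given $\Delta$ and $t\ge2\Delta$, find the largest $c$ such that $\mathrm{it}(G,\mathcal U)\ge c^m$ for every instance with maximum degree at most $\Delta$ and $m$ blocks of size $t$.

To our knowledge, the answer was not known for any $t$ when $\Delta\ge2$. The extremal instances turn out to be the following unions of complete bipartite graphs.

**Definition 1.3.** Let $H$ be a $d$-regular simple graph on $[m]$. The *instance of $H$* has one component $K_{\Delta,\Delta}$ for each edge $ij$ of $H$, with one side placed in $U_i$ and the other in $U_j$. All its blocks have size $d\Delta$.

The instance of a cycle has exactly $2\Delta^m$ IT's, which is the bound in Conjecture 1.1. For $\rho>2$, put
$$\varphi(\rho):=\frac{(\rho-1)^{\rho-1}}{(\rho(\rho-2))^{\rho/2-1}},$$
and put $\varphi(2):=1$, which is the limiting value. Our main result solves Problem 1.2 for $t=d\Delta$, for all integers $d\ge5$.

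**Theorem 1.4.**

(a) *Let $G$ have maximum degree at most $\Delta$, and suppose that $|U_i|\ge t\ge5\Delta$ for all $i\in[m]$, where $t$ is an integer. Then*
$$\mathrm{it}(G,\mathcal U)\ge\big(\Delta\,\varphi(t/\Delta)\big)^m.$$

(b) *Fix an integer $d\ge3$. If $H$ is $d$-regular with $m$ vertices and girth tending to infinity, then the instance of $H$ has at most $(\Delta\varphi(d)+o(1))^m$ IT's.*

Regular graphs of arbitrarily large girth exist [5], so (b) shows that (a) is tight. For example, at $t=5\Delta$ the optimal base is $4.406\ldots\Delta$, while the bound $(t/2)^m$ has base $2.5\Delta$.

For the instances of Definition 1.3, counting IT's amounts to counting the matchings that cover $V(H)$ in the vertex-edge incidence graph of $H$. That special case belongs to the theory around Schrijver's theorem [14], in particular Csikvári's bound for biregular graphs [3]. Theorem 1.4 says that no other graph and partition has a smaller rate, although in general there is no underlying matching problem.

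Our proof does not reach the threshold $t=2\Delta$, and Conjecture 1.1 remains open. We can prove it for the family arising in [17]. Call an instance *elementary* if all blocks have size $2\Delta$ and $G$ consists of $m$ disjoint copies $K_{A_1,B_1},\dots,K_{A_m,B_m}$ of $K_{\Delta,\Delta}$ with $A_i\subseteq U_i$. To *split* a block, divide it into halves $X,Y$, add a new copy $K_{A,B}$ of $K_{\Delta,\Delta}$, and replace the block by $X\cup A$ and $Y\cup B$. Wdowinski [17] showed that every minimal exception to the connectivity theorem of [1] arises from an elementary instance by repeated splitting.

**Theorem 1.5.** *Conjecture 1.1 holds for every instance obtained from an elementary instance by repeated splitting.*

Finally, we consider the Markov chain on IT's from [1]. From the state $T$, it chooses $x\in V(G)$ uniformly at random. If $x$ has no neighbor in $T$, it moves to the IT $T\oplus x$ in which $x$ replaces the vertex of $T$ in its block. Otherwise it stays at $T$. Buys, Kang, and Ozeki proved that this chain is ergodic for blocks of size at least $2\Delta+1$, and asked when it mixes in polynomial time.

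**Theorem 1.6.** *Let $G$ have maximum degree at most $\Delta$, and suppose that $|U_i|=t\ge8\Delta$ for all $i\in[m]$. Then the chain has absolute spectral gap at least $1/(160m)$. Consequently, from any initial IT, it is within total variation distance $\varepsilon$ of uniform after $\lceil160m\log(t^m/\varepsilon)\rceil$ steps.*

No assumption is made on how the neighbors of a vertex are distributed among the blocks, so a block may be frozen in some states. The sampling local lemma of [12] needs $pD^2\lesssim1$, which fails for the edge constraints here, since $p=t^{-2}$ and $D$ has order $t\Delta$.

To prove Theorem 1.4, we soften the edges of $G$ and integrate the logarithmic derivative of the resulting partition function, in the spirit of [3, 4]. We estimate ratios of partition functions by the counting argument of Rosenfeld [13] and Wanless and Wood [16]. On the instance of $H$ this becomes Godsil's recursion for the matching polynomial [6]. That argument alone loses whenever two blocks are joined by fewer than $\Delta^2$ edges. The new step is to show that such pairs force neighborhoods to meet several blocks, and that the resulting overlap between conflicts repays the loss.

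The paper is organized as follows. Section 2 introduces the softened problem, reduces Theorem 1.4(a) to a differential inequality (Theorem 2.3), and proves Theorem 1.4(b). Section 3 proves the differential inequality. Section 4 proves Theorems 1.5 and 1.6, and Section 5 contains concluding remarks. Two integrals are deferred to Appendix A.

## 2 A softened setting and the tight construction

In Sections 2 and 3, the graph $G$ is $\Delta$-regular and every block is an independent set of size exactly $t=\rho\Delta$, where $\rho>2$. We justify this assumption in Section 2.2. We write $U(v)$ for the block containing $v$, and $U_I:=\bigcup_{i\in I}U_i$.

### 2.1 Softening the edges

Fix $\theta\in[0,1)$. For $I\subseteq[m]$, let
$$Z_I:=\sum_T(1-\theta)^{e(T)},$$
where $T$ ranges over all sets consisting of one vertex from each block indexed by $I$, and $e(T)$ is the number of edges spanned by $T$. In particular $Z_\emptyset=1$. Let $\mathbb P_I$ and $\mathbb E_I$ refer to a random $T$ chosen with probability $(1-\theta)^{e(T)}/Z_I$.

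The polynomial $Z:=Z_{[m]}$ equals $t^m$ at $\theta=0$, and it equals $\mathrm{it}(G,\mathcal U)$ at $\theta=1$.

Put $s_v:=|T\cap N(v)|$. For $j\notin I$, define
$$r_j(I):=\frac{Z_{I\cup\{j\}}}{\Delta Z_I}.$$
For an edge $uv$ with $v\in U_i$ and $u\in U_j$, define
$$W_{uv}:=\mathbb E_{[m]-i-j}\big[(1-\theta)^{s_u+s_v}\big].$$
A sum over $(v,u)$ always ranges over ordered pairs of adjacent vertices.

**Lemma 2.1.**

(a) *For $j\notin I$, we have $r_j(I)=\frac1\Delta\sum_{v\in U_j}\mathbb E_I[(1-\theta)^{s_v}]$.*

(b) *For $h\in I$ and $u\in U_h$, we have $\mathbb P_I(u\in T)=\dfrac{\mathbb E_{I-h}[(1-\theta)^{s_u}]}{\Delta\, r_h(I-h)}$.*

(c) *With $i,j$ denoting the indices of the blocks of $v,u$ respectively,*
$$-\frac{d}{d\theta}\log Z=\frac1{2\Delta^2}\sum_{(v,u)}\frac{W_{uv}}{r_i([m]-i)\;r_j([m]-i-j)}.$$

*Proof.* Adding a vertex $v$ to $T$ multiplies its weight by $(1-\theta)^{s_v}$, which gives (a) and (b). For (c), differentiating gives
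$$-Z'=\sum_{uv\in E(G)}\ \sum_{T\ni u,v}(1-\theta)^{e(T)-1}=\sum_{uv\in E(G)}W_{uv}Z_{[m]-i-j}.$$
Now use $Z=\Delta^2\,r_i([m]-i)\,r_j([m]-i-j)\,Z_{[m]-i-j}$. ∎

### 2.2 A differential inequality

For adjacent $u,v$, let
$$a_{uv}:=\frac{|N(u)\cap U(v)|}{\Delta}$$
be the proportion of the neighbors of $u$ that lie in the block of $v$. Define the *defect*
$$K:=\frac1{\Delta^2}\sum_{(v,u)}(1-a_{uv}a_{vu})\ \ge0.$$
It vanishes exactly when every neighborhood lies inside one block, as happens in Definition 1.3.

We use the following functions of $\theta$, where $\gamma$ and $\ell$ are needed only for $\rho\ge4$:
$$\beta:=\frac{\rho+\sqrt{\rho^2-4\theta(\rho-1)}}2,\qquad\gamma:=\frac{\rho+\sqrt{\rho^2-4\theta\rho}}2,$$
$$\tau:=\theta-\frac{\theta^2}2,\qquad\ell:=\frac{\rho\theta}{\gamma^2(\beta+\gamma-\rho)}.$$
They satisfy $\rho-1\le\beta\le\rho$ and $\rho/2<\gamma\le\beta$, as well as
$$\beta=\rho-\frac{\theta(\rho-1)}\beta,\qquad\gamma=\rho-\frac{\theta\rho}\gamma.\tag{1}$$
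The next lemma is a calculation, carried out in Appendix A.

**Lemma 2.2.**

(a) *For $\rho>2$, we have $\displaystyle\int_0^1\frac{d\theta}{2(\beta-\theta)}=\log\frac\rho{\varphi(\rho)}$.*

(b) *For $\rho\ge5$, we have $\displaystyle\int_0^1\Big(\frac\tau{\rho+1}-\ell\Big)\frac{d\theta}{\beta-\theta}\ge\frac{0.006}{\rho^2}$.*

The statement that we will actually prove is the following.

**Theorem 2.3.** *If $\rho\ge4$, then for all $\theta\in[0,1)$,*
$$-\frac d{d\theta}\log Z\le\frac m{2(\beta-\theta)}-\frac K{2\rho(\beta-\theta)}\Big(\frac\tau{\rho+1}-\ell\Big).$$

*Proof of Theorem 1.4(a) from Theorem 2.3.* Delete vertices until every block has size exactly $t$, and delete all edges inside blocks. This does not increase the number of IT's.

If the graph is not $\Delta$-regular, take two disjoint copies of the instance and join each vertex of degree less than $\Delta$ to its copy. The new instance has $2m$ independent blocks, a larger minimum degree, and at most $\mathrm{it}(G,\mathcal U)^2$ IT's. The claimed bound for the new instance therefore implies it for the old one. Repeating this, we may assume that $G$ is $\Delta$-regular.

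The defect $K$ does not depend on $\theta$. Integrating Theorem 2.3 over $[0,1)$ and applying Lemma 2.2, we obtain
$$\mathrm{it}(G,\mathcal U)\ge\big(\Delta\varphi(\rho)\big)^m\exp\big(0.003K/\rho^3\big).\tag{2}$$
Since $K\ge0$, the result follows. ∎

### 2.3 The tight construction

*Proof of Theorem 1.4(b).* Consider the instance of a $d$-regular graph $H$ of girth $g$, so that $\rho=d$. Every neighborhood lies inside one block. Hence $s_v\in\{0,1\}$ and $W_{uv}=1$, and Lemma 2.1(a),(b) give
$$r_j(I)=d-\theta\sum_{h\in I\cap N_H(j)}\frac1{r_h(I-h)}.\tag{3}$$
Let $\beta_0:=d$ and $\beta_{k+1}:=d-\theta(d-1)/\beta_k$. This sequence decreases to $\beta$.

We claim that if $i_0i_1\cdots i_p$ is a path in $H$ with $p\ge1$ and $p+k<g$, then
$$r_{i_p}([m]\setminus\{i_0,\dots,i_p\})\le\beta_k.$$
For $k=0$, this is immediate from (3). For $k\ge1$, the $d-1$ neighbors of $i_p$ other than $i_{p-1}$ lie off the path, because $p+1<g$. The claim then follows from (3) by induction on $k$.

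Take $k=g-2$. For every edge $ij$ of $H$, the claim and (3) give $r_j([m]-i-j)\le\beta_k$ and $r_i([m]-i)\le d-\theta d/\beta_k$. There are $md\Delta^2$ ordered adjacent pairs in $G$, so Lemma 2.1(c) yields
$$-\frac d{d\theta}\log Z\ge\frac m{2(\beta_k-\theta)}.$$
Integrate and let $g\to\infty$. Since $\beta_k-\theta\ge d-2$, dominated convergence and Lemma 2.2(a) finish the proof. ∎

## 3 Proof of Theorem 2.3

Fix $\rho\ge4$ and $\theta\in[0,1)$. We bound the right side of Lemma 2.1(c). First we estimate how far its denominators can fall below their limiting values in the tight construction. Then we show that the numerators $W_{uv}$ fall correspondingly below $1$. Both effects will be measured by the defect $K$.

Let $e_{ij}$ be the number of edges between $U_i$ and $U_j$, divided by $\Delta^2$. Thus $e_{ii}=0$ and $\sum_je_{ij}=\rho$ for every $i$.

### 3.1 Estimating the ratios

By Lemma 2.1(a),(b) and the inequality $(1-\theta)^s\ge1-\theta s$, for all $j\notin I$ we have
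$$r_j(I)\ge\rho-\frac\theta\Delta\sum_{v\in U_j}\ \sum_{u\in N(v)\cap U_I}\mathbb P_I(u\in T)\ge\rho-\theta\sum_{h\in I}\frac{e_{jh}}{r_h(I-h)}.\tag{4}$$

**Claim 1.** *We have $r_j(I)\ge\gamma$ for all $j\notin I$, and $\mathbb P_I(u\in T)\le1/(\Delta\gamma)$ for all $u\in U_I$.*

*Proof.* The first statement follows from (4) and (1) by induction on $|I|$. The second then follows from Lemma 2.1(b). ∎

We need a finer bound, in which one neighboring block is known to be absent. For $i\ne j$, let $\delta_{ji}$ be the least nonnegative number such that
$$\frac1{r_j(I)}\le\frac1\beta+\delta_{ji}\qquad\text{for all }I\subseteq[m]-i-j.$$
Claim 1 gives $\delta_{ji}\le1/\gamma-1/\beta$. Put
$$D_i:=\sum_{j\ne i}e_{ij}\delta_{ji},\qquad D:=\sum_iD_i,\qquad S:=\sum_{i,j}e_{ij}(1-e_{ij})_+,$$
where $x_+:=\max\{x,0\}$.

**Claim 2.** *We have $D\le\dfrac{\theta S}{\beta\gamma(\beta+\gamma-\rho)}$.*

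*Proof.* Let $I\subseteq[m]-i-j$. Since $j\notin I$, each $h\in I$ satisfies $1/r_h(I-h)\le1/\beta+\delta_{hj}$. Since $i\notin I$, (4) and (1) give
$$r_j(I)\ge\rho-\frac{\theta(\rho-e_{ij})}\beta-\theta D_j=\beta-\frac{\theta(1-e_{ij})}\beta-\theta D_j.$$
Now $\frac1r-\frac1\beta=\frac{\beta-r}{\beta r}$, and $r_j(I)\ge\gamma$. Therefore
$$\delta_{ji}\le\frac\theta{\beta\gamma}\Big(\frac{(1-e_{ij})_+}\beta+D_j\Big).$$
Multiplying by $e_{ij}$ and summing over $i\ne j$, we get $\beta\gamma D\le\theta S/\beta+\theta\rho D$. By (1), we have $\beta\gamma-\theta\rho=\gamma(\beta+\gamma-\rho)>0$, and the claim follows. ∎

**Claim 3.** *We have $S\le K$.*

*Proof.* Fix $i\ne j$. Summing over the edges $vu$ with $v\in U_i$ and $u\in U_j$,
$$\sum_{vu}|N(v)\cap U_j|\,|N(u)\cap U_i|\le\Big(\sum_{v\in U_i}|N(v)\cap U_j|\Big)\Big(\sum_{u\in U_j}|N(u)\cap U_i|\Big)=\Delta^4e_{ij}^2.$$
Hence these ordered pairs contribute at least $e_{ij}-e_{ij}^2$ to $K$. Their contribution is also nonnegative. Summing over $i,j$ proves the claim. ∎

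### 3.2 Overlapping conflicts

For an edge $uv$, define
$$\Lambda_{uv}:=\frac1\Delta\sum_{w\in\{u,v\}}\ \sum_{x\in N(w)\setminus(U(u)\cup U(v))}\Big(1-\frac\theta\gamma(1-a_{xw})\Big).$$
Every summand is positive, because $\theta/\gamma\le1/2$. Informally, $\Lambda_{uv}$ counts the further neighbors $x$ of $u$ and $v$, each discounted by a bound on the chance that $x$ is itself in conflict.

**Claim 4.** *For every edge $uv$, we have $1-W_{uv}\ge\dfrac{\tau}{\rho+1}\Lambda_{uv}$.*

*Proof.* Let $I$ consist of all indices except those of $U(u)$ and $U(v)$. We work under $\mathbb P_I$, with $\theta$ fixed. Put $s:=s_u+s_v$, and for $0\le z\le\theta$ let
$$f(z):=1-\mathbb E_I[(1-z)^s].$$
Then $f$ is nondecreasing, with $f(0)=0$ and $f(\theta)=1-W_{uv}$. Its derivative is
$$f'(z)=\sum_{w\in\{u,v\}}\ \sum_{x\in N(w)\cap U_I}\mathbb E_I\big[\mathbf 1_{x\in T}(1-z)^{s-1}\big].\tag{5}$$

Fix one pair $(w,x)$, and let $T_0:=T\setminus U(x)$. Since blocks are independent sets, $s_y$ is determined by $T_0$ for each $y\in U(x)$. Moreover,
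$$\mathbb P_I(x\in T\mid T_0)=\frac{(1-\theta)^{s_x}}{\sum_{y\in U(x)}(1-\theta)^{s_y}}\ge\frac{(1-\theta)^{s_x}}t.$$
Let $s_0$ be the value of $s$ on $T_0$, so that $s_0\le s\le s_0+2$. The $(w,x)$ term of (5) is then at least
$$\frac{1-z}t\,\mathbb E_I\big[(1-z)^{s_0}(1-\theta)^{s_x}\big]\ge\frac{1-z}t\big(1-f(z)-\theta\,\mathbb E_I[s_x]\big).$$
Here we used $(1-z)^{s_0}\ge(1-z)^s$, together with $AB\ge A+B-1$ for $A,B\in[0,1]$.

The neighbors of $x$ in $U(w)$ lie outside $U_I$. Thus $x$ has at most $\Delta(1-a_{xw})$ neighbors in $U_I$, and Claim 1 gives $\mathbb E_I[s_x]\le(1-a_{xw})/\gamma$. There are at most $2\Delta$ pairs $(w,x)$, and $f(z)\le f(\theta)$, so
$$f'(z)\ge\frac{1-z}\rho\big(\Lambda_{uv}-2f(\theta)\big).$$
Integrating over $[0,\theta]$ gives $\rho f(\theta)\ge\tau(\Lambda_{uv}-2f(\theta))$. Since $2\tau\le1$, the claim follows. ∎

The discount in $\Lambda_{uv}$ is significant only when $a_{xw}$ is small. In that case the neighborhood of $x$ also meets several blocks, which gives a gain at the edge $wx$. The next claim makes this compensation precise.

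**Claim 5.** *We have $\dfrac1{\Delta^2}\sum_{(v,u)}\Lambda_{uv}\ge K$.*

*Proof.* Given adjacent $w,x$, exactly $\Delta(1-a_{wx})$ neighbors of $w$ lie outside $U(x)$. Hence
$$\sum_{(v,u)}\Lambda_{uv}=2\sum_{(w,x)}(1-a_{wx})\Big(1-\frac\theta\gamma(1-a_{xw})\Big).$$
Write $a=a_{wx}$ and $b=a_{xw}$. By symmetry between $(w,x)$ and $(x,w)$, the right side equals
$$\sum_{(w,x)}\Big((1-a)+(1-b)-\frac{2\theta}\gamma(1-a)(1-b)\Big).$$
Since $2\theta/\gamma\le1$, each term is at least $(1-a)+(1-b)-(1-a)(1-b)=1-ab$. ∎

### 3.3 Finishing the proof of Theorem 2.3

Let $\alpha:=\rho-\theta\rho/\beta$, so that $\alpha\beta=\rho(\beta-\theta)$. By (4), the bound $D_i\le\rho(1/\gamma-1/\beta)$, and (1),
$$r_i([m]-i)\ge\alpha-\theta D_i\ge\gamma.$$
Thus, for $v\in U_i$ and $u\in U_j$, the summand in Lemma 2.1(c) is at most $W_{uv}Q_{ij}$, where
$$Q_{ij}:=\frac{1/\beta+\delta_{ji}}{\alpha-\theta D_i}\ge\frac1{\alpha\beta}.$$
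Since $W_{uv}\le1$, we have $W_{uv}Q_{ij}\le Q_{ij}-(1-W_{uv})/(\alpha\beta)$. Summing and applying Claims 4 and 5, we obtain
$$-2\frac d{d\theta}\log Z\le\sum_i\frac{\rho/\beta+D_i}{\alpha-\theta D_i}-\frac{\tau K}{(\rho+1)\alpha\beta}.\tag{6}$$
Using $\alpha+\theta\rho/\beta=\rho$, we find
$$\frac{\rho/\beta+D_i}{\alpha-\theta D_i}=\frac\rho{\alpha\beta}+\frac{\rho D_i}{\alpha(\alpha-\theta D_i)}\le\frac\rho{\alpha\beta}+\frac{\rho D_i}{\alpha\gamma}.$$
By Claims 2 and 3, the sum over $i$ in (6) is therefore at most $(m\rho+\ell K)/(\alpha\beta)$. Substituting $\alpha\beta=\rho(\beta-\theta)$ gives Theorem 2.3. ∎

## 4 Proofs of Theorems 1.5 and 1.6

### 4.1 Instances at Haxell's threshold

We use a weighted form of the swapping operation of [1]. Give the vertices nonnegative weights $w(v)$, and write $w(X)$ for the total weight of a set $X$. The weight of an IT is the product of the weights of its vertices.

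**Lemma 4.1.** *Let $G$ be a disjoint union of complete bipartite graphs, whose sides may be empty and have weight at most $1$. Suppose that each of the $m\ge1$ blocks has weight at least $2$. Suppose also that $m$ distinct members $K_{A_i,B_i}$ of the union satisfy $A_i\subseteq U_i$ and $w(A_i)=1$. Then the IT's have total weight at least $2$.*

*Proof.* We induct on $m$, the case $m=1$ being clear. Put $Y:=U_m\setminus(A_m\cup B_m)$ and $b_j:=w(B_m\cap U_j)$. Then
$$w(Y)\ge1-b_m\ge\sum_{j<m}b_j.\tag{7}$$

Form a new instance by deleting $U_m\cup B_m$. For each $j<m$ with $b_j>0$, add to $U_j$ a copy of every $y\in Y$. The copy has weight $b_jw(y)/w(Y)$ and lies on the same side of the same bipartite graph as $y$. The remaining blocks keep their weights, no side gains weight by (7), and $A_1,\dots,A_{m-1}$ are unchanged. By induction, the IT's of the new instance have total weight at least $2$.

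Group these IT's by the set $J$ of blocks in which a copy is used and by the set $R$ of their other vertices. Let $\pi$ be the product of the weights in $R$. We match each group with IT's of the old instance.

If $J=\emptyset$, the group has weight $\pi$. Extending $R$ by a vertex of $A_m$ gives old IT's of total weight $\pi$.

If $J\ne\emptyset$, put $p:=w(Y\setminus N(R))/w(Y)$. The group has weight at most $\pi p\prod_{j\in J}b_j$. In the old instance, extend $R$ by a vertex of $B_m\cap U_j$ for each $j\in J$, and by a vertex of $(B_m\cap U_m)\cup(Y\setminus N(R))$. These IT's have total weight
$$\pi\big(b_m+p\,w(Y)\big)\prod_{j\in J}b_j\ge\pi p\prod_{j\in J}b_j,$$
by (7). Different groups yield different old IT's, which completes the induction. ∎

*Proof of Theorem 1.5.* For an elementary instance, apply Lemma 4.1 with all weights equal to $1/\Delta$.

Now suppose that a block is split into $X\cup A$ and $Y\cup B$. An IT of the old instance meeting $X$ extends by any vertex of $B$, and one meeting $Y$ extends by any vertex of $A$. So each split adds one block and multiplies the number of IT's by at least $\Delta$. ∎

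### 4.2 Rapid mixing

We study the action of the chain on products of vertex indicators, following the duality method for interacting particle systems [10].

*Proof of Theorem 1.6.* Let $P$ be the transition matrix. It is symmetric, so the uniform distribution is stationary. Put $L:=mt(P-\mathrm{Id})$.

For $\sigma\subseteq V(G)$, let $\mathbf 1_\sigma(T)$ indicate that $\sigma\subseteq T$. The indicator that $x$ has no neighbor in $T$ is
$$F_x=\sum_{Y\subseteq N(x)}(-1)^{|Y|}\mathbf 1_Y,$$
and we have
$$Lf(T)=\sum_xF_x(T)\big(f(T\oplus x)-f(T)\big).$$

Let $\mathcal S$ be the family of nonempty independent sets with at most one vertex in each block. For $\sigma\in\mathcal S$, let $A_\sigma$ be the set of vertices that lie in a block meeting $\sigma$ and have no neighbor in $\sigma$. Then
$$(t-\Delta)|\sigma|\le|A_\sigma|\le mt.$$
A move to $x$ can change $\mathbf 1_\sigma$ only if the block of $x$ meets $\sigma$. Also, $F_x\mathbf 1_\sigma=0$ whenever $x$ has a neighbor in $\sigma$. Therefore
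$$L\mathbf 1_\sigma=\sum_{x\in\sigma}F_x\mathbf 1_{\sigma-x}-\sum_{x\in A_\sigma}F_x\mathbf 1_\sigma.\tag{8}$$

Expand each $F_x$ in (8). Discard the constant terms, and discard the indicators of nonempty sets outside $\mathcal S$, which vanish identically. This defines a matrix $M$ indexed by $\mathcal S$ such that
$$L\mathbf 1_\sigma\equiv\sum_{\sigma'\in\mathcal S}M_{\sigma'\sigma}\mathbf 1_{\sigma'}\pmod{\text{constants}}.$$
The functions $\mathbf 1_\sigma$ span all functions on IT's. So the action of $L$ modulo constants is a quotient of the action of $M$, and each of its eigenvalues is an eigenvalue of $M$.

Every $x$ appearing in (8) satisfies $N(x)\cap\sigma=\emptyset$. It follows that $M_{\sigma\sigma}=-|A_\sigma|$. Take $z:=0.3/\Delta$, so that $(1+z)^\Delta<1.35$. Then
$$\sum_{\sigma'\ne\sigma}|M_{\sigma'\sigma}|\,z^{|\sigma'|-|\sigma|}\le\frac{|\sigma|(1+z)^\Delta}z+|A_\sigma|\big((1+z)^\Delta-1\big)\le4.5\Delta|\sigma|+0.35|A_\sigma|.$$
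The right side is at most $|A_\sigma|-t/160$, because
$$0.65(t-\Delta)-4.5\Delta\ge t/160\qquad\text{when }t\ge8\Delta.$$

Conjugate $M$ by the diagonal matrix with entries $z^{|\sigma|}$, and apply Gershgorin's theorem to the columns. Every eigenvalue $\lambda$ of $M$ satisfies $\big|\lambda+|A_\sigma|\big|\le|A_\sigma|-t/160$ for some $\sigma$. Hence
$$\Big|1+\frac\lambda{mt}\Big|\le1-\frac{|A_\sigma|}{mt}+\frac{|A_\sigma|-t/160}{mt}=1-\frac1{160m}.$$
This is the claimed bound on the absolute spectral gap. There are at most $t^m$ states, so the mixing bound follows from the standard estimate $t_{\mathrm{mix}}(\varepsilon)\le\lceil\mathrm{gap}^{-1}\log(1/(\varepsilon\pi_{\min}))\rceil$ for reversible chains, where $\pi_{\min}$ is the smallest stationary probability [11, Chapter 12]. ∎

## 5 Concluding remarks

We solved Problem 1.2 when $t/\Delta$ is an integer that is at least $5$. Inequality (2) also restricts the instances that come close to the minimum. If $\rho\ge5$ is fixed and a regular instance with independent blocks has $(\Delta\varphi(\rho))^me^{o(m)}$ IT's, then $K=o(m)$. So for almost every edge $uv$, almost all neighbors of $u$ lie in the block of $v$, and vice versa.

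Our method nearly reaches $\rho=4$. Lemma 2.1(c) and Claim 1 alone give $-\frac d{d\theta}\log Z\le m\rho/(2\gamma^2)$. At $t=4\Delta$, this integrates to the lower bound $(2\sqrt e\,\Delta)^m$, with base about $3.297\Delta$. The construction in Theorem 1.4(b) has base $3.375\Delta$.

For $\rho<4$, the second equation in (1) has no real solution when $\theta$ is close to $1$. A different way of controlling the ratios is therefore needed. We expect the formula to persist down to Haxell's threshold, where it is the exponential form of Conjecture 1.1.

**Conjecture 5.1.** *If $G$ has maximum degree at most $\Delta$ and all $m$ blocks have size at least $t\ge2\Delta$, then $\mathrm{it}(G,\mathcal U)\ge(\Delta\varphi(t/\Delta))^m$.*

We do not claim that the bound is tight when $t/\Delta$ is not an integer, nor that the constant $8$ in Theorem 1.6 is best possible.

## A Proof of Lemma 2.2

*Proof of (a).* By (1), we have $\theta=\beta(\rho-\beta)/(\rho-1)$, and hence $\beta-\theta=\beta(\beta-1)/(\rho-1)$. As $\theta$ goes from $0$ to $1$, $\beta$ decreases from $\rho$ to $\rho-1$. The integral therefore equals
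$$\int_{\rho-1}^\rho\frac{2\beta-\rho}{2\beta(\beta-1)}\,d\beta=\frac\rho2\log\frac\rho{\rho-1}-\frac{\rho-2}2\log\frac{\rho-1}{\rho-2}=\log\frac\rho{\varphi(\rho)}.\qquad∎$$

*Proof of (b).* Put
$$\omega(\theta):=\frac\rho{\beta-\theta},\qquad\psi_\rho(\theta):=\frac{\rho^2}{\gamma^2(\beta+\gamma-\rho)}.$$
The integral, multiplied by $\rho^2$, is
$$\int_0^1\omega(\theta)\,\theta\Big(\frac\rho{\rho+1}\Big(1-\frac\theta2\Big)-\psi_\rho(\theta)\Big)d\theta.\tag{9}$$
Since $\rho-2\le\beta-\theta\le\rho$ and $\rho\ge5$, we have $1\le\omega\le5/3$.

For fixed $\theta$, both
$$\frac\gamma\rho=\frac{1+\sqrt{1-4\theta/\rho}}2\qquad\text{and}\qquad\beta+\gamma-\rho=\frac{\sqrt{\rho^2-4\theta\rho+4\theta}+\sqrt{\rho^2-4\theta\rho}}2$$
are nondecreasing in $\rho\ge5$. Thus $\psi_\rho\le\psi_5$. For $\rho=5$, both expressions are positive and concave in $\theta$, so $\psi_5$ is log-convex and hence convex. Direct evaluation gives
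$$\psi_5(0)=0.2,\qquad\psi_5(1/2)=0.3176\ldots<0.32,\qquad\psi_5(1)=0.7294\ldots<0.73.$$

Bound $\psi_5$ by its two chords, and use $\rho/(\rho+1)\ge5/6$. The integrand of (9) is then at least $\omega(\theta)g(\theta)$, where
$$g(\theta):=\begin{cases}\theta(0.63-0.66\theta)&\text{if }0\le\theta\le1/2,\\ \theta(0.92-1.24\theta)&\text{if }1/2<\theta\le1.\end{cases}$$
We have $\int_0^1g>0.0345$. Moreover, $g\ge0$ on $[0,0.74]$ and $g\ge-1.24(\theta-0.74)$ on $[0.74,1]$. So the negative part of $g$ has integral less than $0.042$. Since $1\le\omega\le5/3$, the integral (9) is at least
$$0.0345-\tfrac23\cdot0.042>0.006.\qquad∎$$
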